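\documentclass[twoside,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{lab}[prop]{}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\qf}[1]{\langle#1\rangle}
\newcommand{\sm}{\mathrm{sm}}
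\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Hilbert's four squares theorem for matrices]
{Hilbert's four squares theorem\\for matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E25, secondary 11E81, 12D15, 14P25}

\begin{abstract}
By a theorem of Hilbert from 1893, a nonnegative real polynomial in two
variables is a sum of four squares of rational functions. We determine
the exact analogue for matrices. Every positive semidefinite
$r\times r$ matrix over $\R(x,y)$ is a sum of $r+3$ squares of linear
forms, and this number is optimal for every~$r$. The upper bound holds
over the function field of any real surface. It follows from the fact
that over such a field every totally positive quadratic form of
dimension four represents every sum of squares. Pfister had proved this
for forms whose determinant is a square.
\end{abstract}

\maketitle

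\section*{Introduction}

Hilbert proved two theorems on nonnegative ternary forms. In degree
four, such a form is a sum of three squares of forms \cite{H1}. Pfister
and Scheiderer \cite{PS} have given an elementary proof of this by
deforming a representation along a path. In arbitrary degree, it is a
sum of four squares of rational functions \cite{H2}. Cassels, Ellison
and Pfister \cite{CEP} showed that four is the right number.

This article is about the second theorem. Let $K$ be a real field, and
let $G$ be a symmetric $r\times r$ matrix over $K$ which is positive
semidefinite (\emph{psd}) at every ordering of~$K$. Then $G=U^tU$ for a
rectangular matrix $U$ over $K$, see \cite{GR}. In other words, the
quadratic form with matrix $G$ is a sum of squares of linear forms, one
for each row of~$U$. Following Baeza, Leep, O'Ryan and Prieto
\cite{BLOP}, let $g_K(r)$ be the least number of rows that suffices for
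all~$G$. This is called the Mordell function of~$K$. Meyer's theorem on
indefinite forms leads to $g_\Q(r)=r+3$, and a theorem of Witt
\cite{Wi} leads to $g_{\R(x)}(r)=r+1$. The results quoted above say
$g_{\R(x,y)}(1)=4$. We compute all the other values.

\begin{thmA}
Let $K$ be a real field, finitely generated of transcendence degree two
over~$\R$. Then $g_K(r)\le r+3$ for all $r\ge1$, with equality for
$r\ge3$. For $K=\R(x,y)$ equality holds for all $r\ge1$.
\end{thmA}

Call a quadratic form \emph{positive} if it has a diagonalization whose
entries are nonzero sums of squares. The substance of Theorem~A is the
following analogue of Meyer's theorem.

\begin{thmB}
Let $K$ be a real field of transcendence degree two over~$\R$. Every
positive quadratic form of dimension four over $K$ represents every
nonzero sum of squares in~$K$.
\end{thmB}

In the terminology of \cite{BLOP} and \cite{BL}, the function field of a
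real surface has \emph{length} four. To our knowledge this was open even
for $\R(x,y)$. The lower bounds are easy and not new.

Pfister \cite{Pf} proved Theorem~B when the determinant of the form is a
square. Such a form is similar to a multiplicative one, and his argument
depends on this. The closest recent result is due to Benoist \cite{Be}:
over $K$, every form of dimension $>4$ with signature zero at all
orderings is isotropic. From this one gets $g_K(r)\le r+c$ with some
constant $c$ (Remark~\ref{crude}). Theorem~B, however, concerns forms of
signature $(4,1)$. Their Clifford algebras are nonsplit at every ordering
and in general ramified. For classes that are nonsplit at real points,
Benoist has shown that period and index can differ. Beraldo \cite{Ber}
has recently proved Lang's conjecture for nonreal function fields of any
dimension. His proof starts from a representation of $-1$ as a sum of
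squares, so it does not apply to~$K$.

Our proof regards the surface as a family of curves over a real
curve~$B$. We solve the equation on each real fibre and move the solution
around~$B(\R)$. The steps are these:
\begin{itemize}
\item[(a)]
The zeros of large fixed degree of our five-dimensional form make up a
variety $Z$ over $\R(B)$. By counting points over finite fields we show
that $Z$ is geometrically irreducible.
\item[(b)]
Projection from a single zero gives an explicit description of~$Z$. It
shows that $Z$ is geometrically rational. It also shows that the real
zeros which stay in the forward light cone lie in one connected component
of a smooth projective model of~$Z$.
\item[(c)]
Forward zeros exist near each point of $B(\R)$, however degenerate the
fibre is. This uses a local-global theorem of Colliot-Th\'el\`ene,
Parimala and Suresh \cite{CPS}.
\item[(d)]
By (b) the local solutions can be joined to a $C^\infty$ section over
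$B(\R)$. A theorem of Wu \cite{Wu} on rationally connected fibrations
over real curves then provides an algebraic section.
\end{itemize}
The two theorems used in (c) and (d) are stated in \ref{cps} and
\ref{wu}. The second one is deep, and it is taken from a recent preprint.
The strategy of passing to a space of sections over the generic curve is
due to de Jong, He and Starr \cite{JHS} and to Lieblich \cite{Li}, who
used it over complex surfaces. For the geometry in (b) compare Hassett
and Tschinkel \cite{HT}. Proving irreducibility by exponential sums is an
idea that we take from Browning and Vishe \cite{BV}.

Section~\ref{sec:pos} deduces Theorem~A from Theorem~B. The variety $Z$
is introduced in Section~\ref{sec:z}, and steps (a)--(d) occupy Sections
\ref{sec:irr}--\ref{sec:def}. In Section~\ref{sec:summ} we draw two
consequences and explain what remains open. In particular, we do not
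settle the corresponding question in three or more variables.

\section{Positive forms}\label{sec:pos}

Quadratic forms over fields are nondegenerate unless the contrary is
clear. We refer to \cite{Lam} for their basic theory, and we write
$n\qf1$ for the sum of $n$ squares. A form over a real field is positive
if and only if it is positive definite at every ordering. In particular,
subforms of positive forms are positive.

\begin{lem}\label{subform}
Assume that Theorem~B holds for $K$. If $\varphi$ and $\psi$ are positive
forms over $K$ with $\dim\varphi\ge\dim\psi+3$, then $\psi$ is isometric
to a subform of~$\varphi$.
\end{lem}

\begin{proof}
Write $\psi=\qf a\perp\psi'$. Since $\dim\varphi\ge4$, we have
$\varphi\cong\qf a\perp\varphi'$ with $\varphi'$ positive. Apply
induction to $\psi'$ and~$\varphi'$.
\end{proof}

\begin{prop}\label{AfromB}
Theorem~B implies Theorem~A.
\end{prop}

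\begin{proof}
A psd matrix $G$ of size $r$ is congruent to the direct sum of a zero
matrix and a positive form $\psi$ of dimension $\le r$. By Lemma
\ref{subform}, $\psi$ is a subform of $(r+3)\qf1$. This gives $G=U^tU$
with $r+3$ rows.

Let $r\ge3$. Choose a closed point with residue field $\C$ on a smooth
model of $K$, and let $(\cO,\mathfrak m)$ be its local ring. The ring
$\cO/\mathfrak m^2$ contains a square root of $-1$, so each of its
elements is a sum of two squares. Hence $\mathfrak m$ has generators
$a,b$ which are sums of squares, and $K$ embeds into
$L=\C((a))((b))$. Suppose that $\qf{a,b,ab}\perp(r-3)\qf1$ is a subform
of $(r+2)\qf1$. By Witt cancellation,
$\qf{a,b,ab}\perp\chi\cong5\qf1$ for a binary form~$\chi$. Since $-1$ is
a square in $L$, the forms $\qf{1,a,b,ab}$ and $\chi$ are Witt equivalent
over~$L$. This is impossible, because the first is anisotropic over~$L$.

Finally let $K=\R(x,y)$ and $r\ge1$. By \cite{CEP} there is a psd
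polynomial $f$ which is not a sum of three squares in~$K$. By Witt
cancellation, $\qf f\perp(r-1)\qf1$ is not a subform of $(r+2)\qf1$.
\end{proof}

\section{The variety of zeros}\label{sec:z}

\begin{lab}\label{setup}
We begin the proof of Theorem~B. After scaling, the assertion is that
\[
q\>=\>\qf{a_0,a_1,a_2,a_3,a_4},\qquad a_0=-1,
\]
is isotropic whenever $a_1,\dots,a_4\in K^*$ are sums of squares. We may
assume that $K$ is finitely generated over~$\R$. Let $\beta$ be the
symmetric bilinear form with $\beta(x,x)=q(x)$.

Choose an element of $K$ which is transcendental over $\R$, and let $k$
be the relative algebraic closure in $K$ of the field it generates
over~$\R$. Then $k=\R(B)$ and $K=k(\Gamma)$, where $B$ and $\Gamma$ are
smooth projective geometrically connected curves over $\R$ and $k$,
respectively. Since $k$ is real, $B(\R)$ is a nonempty finite union of
circles. Let $g$ be the genus of~$\Gamma$.
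\end{lab}

\begin{lab}\label{lattice}
Let $\Delta$ be the sum of those closed points of $\Gamma$ at which at
least three of $a_0,\dots,a_4$ have odd order. Define divisors $A_i$ and
reduced effective divisors $E_i$ by
\begin{equation}\label{divs}
\dv(a_i)\>=\>\Delta+2A_i+E_i\qquad(i=0,\dots,4).
\end{equation}
Note that $A_0=-\Delta$ and $E_0=\Delta$. By the choice of $\Delta$,
\begin{equation}\label{two}
\text{every point of $\Gamma$ lies in at most two of the $E_i$.}
\end{equation}
Put $\cV=\bigoplus_{i=0}^4\cO(A_i)$ and $\cN=\cO(-\Delta)$. By
\eqref{divs}, $q$ defines a quadratic form $\cV\to\cN$. Its fibre at a
point $P$ has rank $5-\#\{i\colon P\in E_i\}$, which is at least three.

The points of $\bigcup_iE_i$ will be called \emph{bad}. At a bad point,
one of the sums of squares $a_1,\dots,a_4$ has odd order. Therefore bad
points have nonreal residue fields. This remains true after any extension
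of the ground field~$k$.
\end{lab}

\begin{lab}\label{dfnz}
Let $M_0$ be a divisor of degree $\ge2g$ on $\Gamma$, so that $\cO(M_0)$
is globally generated. Put $M=2M_0$ and $m=\deg M$. The form $q$ induces
a quadratic map
\[
q\colon\ V:=H^0(\Gamma,\cV(M))\ \longrightarrow\
W:=H^0(\Gamma,\cN(2M))
\]
of finite-dimensional $k$-vector spaces. Let $Z\subset V$ be its zero
locus, considered as a reduced affine cone over~$k$. Our goal is to show
that $Z(k)\ne\{0\}$ when $m$ is large.
\end{lab}

\section{Irreducibility}\label{sec:irr}

\begin{prop}\label{irred}
If $m$ is sufficiently large, $Z$ is geometrically irreducible.
\end{prop}

Only \eqref{divs} and \eqref{two} matter here. These conditions make
sense over any field, and we first consider a finite one.

\begin{lem}\label{count}
Let a curve, functions and divisors satisfying \eqref{divs} and
\eqref{two} be given over a finite field of odd characteristic. Assume
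that $m$ is large in terms of $g$, $\deg\Delta$ and the $\deg A_i$. Then,
as $\F$ runs through the finite extensions of that field and $Q=\#\F$,
\[
\#Z(\F)\>=\>Q^{\dim V-\dim W}\bigl(1+O(Q^{-1/2})\bigr).
\]
\end{lem}

\begin{proof}
We work over $\F$ and write $\cW=\cN(2M)$. For $\lambda\in W^*$ let
$\rho(\lambda)$ be the rank of the quadratic form $\lambda\circ q$
on~$V$. If $\chi$ is a nontrivial additive character of $\F$, then
\[
\#Z(\F)\>=\>Q^{-\dim W}\sum_{\lambda\in W^*}\,\sum_{x\in V}
\chi\bigl(\lambda(q(x))\bigr).
\]
The inner sum is a Gauss sum of absolute value
$Q^{\dim V-\rho(\lambda)/2}$. So we have to show
\begin{equation}\label{goal}
\sum_{\lambda\ne0}Q^{-\rho(\lambda)/2}\>=\>O(Q^{-1/2}).
\end{equation}

Fix $\lambda\ne0$. Over a finite field there is a divisor $D'$ of degree
$m+1$ on~$\Gamma$. By Riemann--Roch we have
\[
h^0(\cO(D'))\>=\>m+2-g\>>\>m-\deg\Delta-g\>=\>h^0(\cW(-D')).
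\]
Hence there is $0\ne\sigma\in H^0(\cO(D'))$ with
$\lambda(\sigma\cdot H^0(\cW(-D')))=0$. This means that $\lambda$
vanishes on $H^0(\cW(-D))$ for some effective divisor $D$ of degree
$m+1$. Among all effective divisors with this vanishing property, choose
one of least degree. Call it $D$ and put $h=\deg D$, so $1\le h\le m+1$.
Let $t$ be the sum of the degrees of the distinct bad points in~$D$.

The functional $\lambda$ is induced by a functional $\tilde\lambda$ on
$H^0(\cW|_D)$. The kernel of $\tilde\lambda$ contains no nonzero
$\cO_D$-submodule. Indeed, otherwise it would contain
$\cW(-D+P)/\cW(-D)$ for some point $P$ of $D$, and $D$ could be replaced
by $D-P$. Therefore the radical of the bilinear form
\[
(x,x')\>\mapsto\>\tilde\lambda(a_ixx')\qquad\text{on}\quad
H^0\bigl(\cO(M+A_i)|_D\bigr)
\]
is the submodule annihilated by a local equation of~$E_i$. As $E_i$ is
reduced, its dimension is the sum of the degrees of the points common to
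$D$ and~$E_i$. By \eqref{two}, the form $\tilde\lambda\circ q$ on
$H^0(\cV(M)|_D)$ has rank at least $5h-2t$.

The image of $V$ in this space has codimension at most
$c(D):=h^1(\cV(M-D))$. Consequently
\[
\rho(\lambda)\>\ge\>5h-2t-2c(D).
\]
Since $\deg(M-D)\ge-1$, there are constants $c_0$ and $c_1$, depending
only on $g$ and the $\deg A_i$, such that $c(D)\le c_1$ always and
$c(D)=0$ for $h\le m-c_0$. We require $m\ge c_0+2c_1$. Then
$c(D)-h/2\le-1/2$ in all cases.

For given $h$ and $t$ there are $O(Q^{h-t})$ possibilities for $D$, and
each $D$ belongs to at most $Q^h$ functionals~$\lambda$. These contribute
\[
O\bigl(Q^{h-t}\cdot Q^h\cdot Q^{-2h+t-1/2}\bigr)\>=\>O(Q^{-1/2})
\]
to the sum in \eqref{goal}. The number of pairs $(h,t)$ is bounded
independently of~$Q$, so \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Prop.\ \ref{irred}]
In the situation of Lemma \ref{count}, every geometric component of $Z$
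has dimension $\ge\dim V-\dim W$, because $Z$ is cut out by $\dim W$
equations. Apply the Lang--Weil estimate \cite{LW} over fields over which
all the components are defined. The lemma shows that there is only one.

Now return to~$k$. There is a finitely generated subring
$\Lambda\subset k$ containing $\frac12$ over which all data of
\ref{lattice} and \ref{dfnz} are defined. After localizing $\Lambda$, the
curve is smooth and projective with geometrically connected fibres, and
the union of the supports of our divisors is finite \'etale
over~$\Lambda$. Moreover \eqref{divs} and \eqref{two} hold on every
fibre, and the formation of $V$ and $W$ commutes with base change. The
closed points of $\operatorname{Spec}\Lambda$ are dense and have finite
residue fields, and over each of them the fibre of $Z$ is geometrically
irreducible. This property is constructible (\cite{EGA} 9.7.7), so it
holds at the generic point.
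\end{proof}

From now on $m$ is so large that Prop.\ \ref{irred} applies. Using
resolution of singularities, we fix a smooth projective $k$-variety $X$
which contains the smooth locus $Z^\sm$ of $Z$ as a dense open subset.

\section{The case where $q$ has a zero}\label{sec:zero}

In this section $F$ is a field extension of $k$, and all objects are
considered over~$F$.

\begin{dfn}
A \emph{regular isotropic line} over $F$ is a line subbundle
$\cL\subset\cV$ on $\Gamma_F$ such that $q(\cL)=0$ and such that the map
$\cV\to\cN\otimes\cL^{-1}$ induced by $\beta$ is surjective.
\end{dfn}

The second condition says that $\cL$ meets the radical of no fibre. It is
automatic away from the bad points.

\begin{lab}\label{projection}
Let $\cL$ be a regular isotropic line. The bundle $\cU=\cL^\perp/\cL$ has
rank three and carries a quadratic form induced by $q$, which is
nondegenerate away from the bad points. With
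$\cA=\cN\otimes\cL^{-1}(M)$ we have an exact sequence
\[
0\to\cU(M)\to(\cV/\cL)(M)\to\cA\to0.
\]
Put $a=\deg\cA$, and note that $m-a$ does not depend on~$M$. Let
$H=H^0(\cA)$. Let $H^\circ\subset H$ be the open set of nonzero sections
$u$ whose divisor $D=\dv(u)$ is reduced and contains no bad point. We
assume $a\ge2g+3$, so $H^\circ$ is not empty.

Let $T$ be the variety of pairs $(u,\ell)$, where $u\in H^\circ$ and
$\ell\subset\cU|_D$ is an isotropic line subbundle. The fibre $T_u$ of
$T\to H^\circ$ is the Weil restriction, from $D$ to the ground field, of
a smooth conic. Thus $T\to H^\circ$ is smooth and projective with
geometric fibres $(\mathbb P^1)^a$, and $T$ is smooth and geometrically
irreducible.

For $x\in V$ let $y(x)$ be its image in $H^0((\cV/\cL)(M))$, and let
$u(x)$ be its image in~$H$.
\end{lab}

\begin{prop}\label{param}
Assume that $m$ is large in terms of $\cL$. Then there are dense open
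subsets $Z^\circ\subset Z_F$ and $T^\circ\subset T$ with the following
property. The variety $Z^\circ$ is isomorphic over $H$ to an open subset
of an affine space bundle over $T^\circ$, and this subset meets every
fibre. In particular $Z^\circ$ is smooth.
\end{prop}

\begin{proof}
For $(u,\ell)\in T$ let $\cU_\ell\subset\cU$ be the sheaf of sections
whose restriction to $D$ lies in~$\ell$. Let $T^\circ$ be the set of
pairs with
\begin{equation}\label{vanish}
H^1\bigl(\cU_\ell(M-P)\bigr)=0\quad
\text{for every geometric point $P$ of $D$.}
\end{equation}
It is open by semicontinuity.

We show $T^\circ\ne\emptyset$, and for this we may take $F$ algebraically
closed. By Tsen's theorem the conic of $\cU$ has infinitely many points
over $F(\Gamma)$. Three distinct points give isotropic line subbundles
$\cL_1,\cL_2,\cL_3$ of $\cU$ which are generically independent. Take any
$u\in H^\circ$, and write $D=D_1+D_2+D_3$ with effective $D_j$ of degree
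$\ge\lfloor a/3\rfloor$. Let $\ell$ agree with $\cL_j$ along~$D_j$. Then
\[
\bigoplus_{j=1}^3\cL_j(M-D+D_j-P)\>\subset\>\cU_\ell(M-P),
\]
and the quotient is a torsion sheaf. The $j$th summand has degree at
least $\deg\cL_j+(m-a)+\lfloor a/3\rfloor-1$. This exceeds $2g-2$ for
large $m$, and \eqref{vanish} follows.

For $(u,\ell)\in T^\circ$ let $\cG$ be the sheaf of sections of
$(\cV/\cL)(M)$ whose restriction to $D$ lies in $\ell(M)$. There is an
exact sequence
\[
0\to\cU_\ell(M)\to\cG\to\cA(-D)=\cO\cdot u\to0.
\]
By \eqref{vanish} we have $H^1(\cU_\ell(M))=0$. So the sections
$y\in H^0(\cG)$ that map to $u$ form an affine space of constant
dimension. By cohomology and base change, these spaces form an affine
space bundle over~$T^\circ$. Again by \eqref{vanish}, $\cU_\ell(M)$ is
globally generated at the points of~$D$. Hence the open subset $Z'$ of
the bundle on which $y$ has no zero on $D$ meets every fibre.

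Let $Z^\circ$ be the open set of all $x\in Z_F$ such that
$u=u(x)\in H^\circ$, such that $y(x)$ has no zero on $D$, and such that
$(u,\ell)\in T^\circ$ for the line $\ell$ spanned by $y(x)|_D$. (This
line lies in $\cU|_D$ and is isotropic, since $u|_D=0$ and $q(x)=0$.)
Then $x\mapsto y(x)$ is a morphism $Z^\circ\to Z'$.

To invert it, work locally on $\Gamma$. Choose a generator $e$ of $\cL$
and a lift $y'$ of $y$ to $\cV(M)$. Then $\beta(y',e)$ is a local equation
of $D$, and $q(y')$ vanishes on $D$ because $\ell$ is isotropic.
Therefore
\[
x\>=\>y'-\frac{q(y')}{2\beta(y',e)}\,e
\]
is regular, and it is the only lift of $y$ with $q(x)=0$. These local
lifts glue, also in families. So $Z^\circ\cong Z'$. In particular
$Z^\circ$ is not empty, and it is dense by Prop.~\ref{irred}.
\end{proof}

The lower bound for $m$ in this proposition is unchanged when $F$ is
replaced by a larger field.

\begin{cor}\label{rational}
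Under the hypotheses of Prop.\ \ref{param}, $X$ is geometrically
rational.
\end{cor}

\begin{proof}
We may take $F$ algebraically closed. By Prop.\ \ref{param}, $X_F$ is
birational to $T\times\mathbb A^j$ for some~$j$. By Tsen's theorem, the
conic bundle of $\cU$ contains $\Gamma'\times\mathbb A^1$ as an open
subset, for some dense open $\Gamma'\subset\Gamma_F$. Taking Weil
restrictions, we find a dense open subset of $T$ which is a vector bundle
over an open subset of~$H$. So $T$ is rational.
\end{proof}

We turn to real points. They need not be connected in $X$, since a zero
of $q$ may point forward along one component of the real curve and
backward along another. We single out one choice of directions. Since
$A_0=-\Delta$, the coordinate $x_0$ of a vector $x\in V$ is a section of
$\cO(M)=\cO(M_0)^{\otimes2}$. So it has a well-defined sign at each real
point.

\begin{dfn}
Let $R\supset k$ be a real closed field. A point $x\in Z(R)$ is
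\emph{forward} if $x_0$ is strictly positive on $\Gamma(R)$.
\end{dfn}

The forward points form an open semialgebraic subset of $Z(R)$, because
$\Gamma$ is projective. The definition does not refer to an isotropic
line, and the condition is empty if $\Gamma(R)=\emptyset$.

\begin{lab}\label{cone}
Let $\cL$ be a regular isotropic line over~$R$. Its $0$th coordinate
$\cL\to\cO(A_0)=\cN$ is a section $e_0$ of $\cN\otimes\cL^{-1}$. A point
$P\in\Gamma(R)$ is not bad, and the fibre of $q$ at $P$ has the shape
\[
-x_0^2+c_1x_1^2+\dots+c_4x_4^2\qquad\text{with }c_1,\dots,c_4>0.
\]
It follows that $e_0(P)\ne0$, and that the fibre of $\cU$ at $P$ is
definite. For $u\in H$, the quotient $u/e_0$ is a rational section of
$\cO(M)$ without real poles. Put
\[
H^+\>=\>\{u\in H\colon u/e_0<0\text{ on }\Gamma(R)\}.
\]
This is an open convex set. It contains $-e_0p$, where $p$ is the sum of
the squares of a basis of $H^0(\cO(M_0))$.
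\end{lab}

\begin{lem}\label{forward}
Let $m$ be as in Prop.\ \ref{param}. A point $x\in Z^\circ(R)$ is forward
if and only if $u(x)\in H^+$.
\end{lem}

\begin{proof}
The section $u=u(x)$ has no zero in $\Gamma(R)$, since the fibres of $\cU$
at real points contain no isotropic line. Let $P\in\Gamma(R)$, and let
$e$ span the fibre of $\cL$ at~$P$. Both $x(P)$ and $e$ are isotropic. So
the Cauchy--Schwarz inequality gives
$|\sum_{i\ge1}c_ix_ie_i|\le|x_0e_0|$ at~$P$. The nonzero number
$\beta(x,e)=-x_0e_0+\sum_{i\ge1}c_ix_ie_i$ therefore has the sign of
$-x_0e_0$. This means that $u/e_0$ has the sign of $-x_0$ at~$P$.
\end{proof}

\begin{prop}\label{connected}
Let $\cL$ be a regular isotropic line over the real closed field $R$, and
let $m$ be as in Prop.\ \ref{param}. Then all forward points of
$Z^\sm(R)$ lie in a single semialgebraically connected component
of~$X(R)$.
\end{prop}

\begin{proof}
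A nonzero section $u\in H^+$ has no real zero. If it is not in $H^\circ$,
it vanishes on $P+\bar P$ for a bad point $P$, or on $2P+2\bar P$ for
some nonreal point~$P$. Since $a\ge2g+3$, these are $2$ and $4$
independent linear conditions, respectively. In the first case there are
finitely many choices for $P$, and in the second case $P$ moves in a
semialgebraic set of dimension two. So $H^+\setminus H^\circ$ has
codimension $\ge2$ in the convex set $H^+$, and $H^+\cap H^\circ$ is
connected.

Let $T^+\subset T(R)$ be the preimage of $H^+\cap H^\circ$. For $u$ in
the latter set, all points of $\dv(u)$ have residue field $R(\sqrt{-1})$.
Hence $T_u(R)$ is a product of $2$-spheres. The map
$T^+\to H^+\cap H^\circ$ is therefore open and surjective with connected
fibres, and so $T^+$ is connected.

By Prop.\ \ref{param} there is a dense open subset $Z''\subset Z^\circ$
which is isomorphic over $H$ to an open subset of $T\times\mathbb A^j$.
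As $T$ is smooth and $X$ is projective, the resulting birational map
$T\times\mathbb A^j\dashrightarrow X$ is defined outside a closed subset
of codimension $\ge2$. Removing this subset from $T^+\times R^j$ leaves a
connected set. Its image lies in one component of $X(R)$. By Lemma
\ref{forward}, this image contains all forward points of $Z''(R)$. These
are dense among the forward points of $Z^\sm(R)$, because being forward
is an open condition and $Z''$ is Zariski dense in the smooth variety
$Z^\sm_R$.
\end{proof}

\section{Zeros near a real point of the base}\label{sec:local}

For $v\in B(\R)$ let $k_v\cong\R((s))$ be the completion of $k$ at $v$,
where $s\in k$ is a local parameter. Let $F_v$ be the relative algebraic
closure of $k$ in~$k_v$. This is the henselization of $k$ at $v$, and it
is the field of fractions of the ring of Nash function germs on $B(\R)$
at~$v$. It has two orderings, which correspond to the two sides of~$v$.

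We use the following result.

\begin{thm}[\cite{CPS} Thm.\ 3.1]\label{cps}
Let $L$ be the function field of a smooth projective geometrically
connected curve over a complete discretely valued field of residue
characteristic $\ne2$. A quadratic form of dimension $\ge3$ over $L$ is
isotropic if it is isotropic over the completion of $L$ at every discrete
valuation.
\end{thm}

\begin{lem}\label{locline}
For every $v\in B(\R)$ there is a regular isotropic line over~$F_v$.
\end{lem}

\begin{proof}
We first show that $q$ is isotropic over $L=k_v(\Gamma)$. Let $w$ be a
discrete valuation of $L$, with residue field~$\kappa$. The unit group of
$\R[[s]]$ is the product of $\{\pm1\}$ and a divisible group, so $w$
vanishes on it. In particular $w(1+s)=0$, and hence $w(s)\ge0$. If
$w(s)=0$, then $\kappa$ is a finite extension of $\R((s))$. If $w(s)>0$,
then $\kappa$ has transcendence degree $\le1$ over~$\R$.

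In both cases, a form of dimension $\ge3$ over $\kappa$ is isotropic as
soon as it is indefinite at every ordering. In the first case one sees
this from its two residue forms, and in the second case it is Witt's
theorem \cite{Wi}. If $\kappa$ is nonreal, one of the two residue forms
of $q$ at $w$ has dimension $\ge3$, and it is therefore isotropic. If
$\kappa$ is real, the sums of squares $a_1,\dots,a_4$ have even value,
and their unit parts reduce to sums of squares. Then the first residue
form of $q$ has dimension five and is indefinite at every ordering, so it
is isotropic too. By Hensel's lemma and Theorem \ref{cps}, $q$ is
isotropic over~$L$.

At a bad point of $\Gamma_{k_v}$, the residue field is a nonreal finite
extension of $\R((s))$, and the fibre of $q$ has rank $\ge3$. So this
fibre has an isotropic vector outside its radical. By Hensel's lemma it
lifts to an isotropic vector over the completed local ring. A smooth
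quadric with a rational point satisfies weak approximation. Hence there
is an isotropic line over $L$ which is close to these local ones at all
bad points. The line subbundle it generates is a regular isotropic line
over~$k_v$.

Regular isotropic lines of a given degree are parametrized by a locally
closed subscheme of a Quot scheme, which is of finite type over~$k$. By
Greenberg's approximation theorem \cite{Gr}, such a scheme has a point
over $F_v$ if it has one over~$k_v$.
\end{proof}

\begin{lab}\label{uniform}
We need one value of $m$ that works for all~$v$. The line in Lemma
\ref{locline} is defined over a finite extension $k'=\R(B')$ of $k$
inside~$F_v$. The inclusion $k'\subset F_v$ gives a real point of $B'$
over $v$ at which $B'\to B$ is unramified. Every $w\in B(\R)$ near $v$
has such a preimage as well, so $k'$ embeds over $k$ into~$F_w$.

Since $B(\R)$ is compact, finitely many regular isotropic lines over
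finite extensions of $k$ supply a regular isotropic line over
every~$F_v$. We now fix $M$ so large that Prop.\ \ref{param} applies to
each of these. By Cor.\ \ref{rational}, $X$ is geometrically rational.
Moreover Prop.\ \ref{connected} applies over both real closures of
every~$F_v$.
\end{lab}

\begin{prop}\label{locforward}
For every $v\in B(\R)$ there is a point of $Z^\sm(F_v)$ which is forward
over both real closures of~$F_v$.
\end{prop}

\begin{proof}
Put $F=F_v$, and use the notation of Section \ref{sec:zero} for a line
$\cL$ as in \ref{uniform}. The section $u_0=-e_0p$ of \ref{cone} is
defined over~$F$. The image of $T^\circ$ is a dense open subset of~$H$.
Choose $u'\in H(F)$ such that $u_0+u'$ lies in this image.

The rational function $u'/u_0$ has no real pole over either real closure
$R$ of~$F$. So it is bounded on $\Gamma(R)$ by an element of $R$, and
hence by a power of~$|s|^{-1}$. For large $N$, the section
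$u=u_0+s^Nu'$ therefore lies in $H^+$ for both real closures. For all
but finitely many $N$ it also lies in the image of~$T^\circ$. Fix such
a section~$u$.

The divisor of $u$ has no point over either real closure, so its residue
fields are nonreal finite extensions of~$F$. Being henselian and nonreal,
they have residue field $\C$ and hence contain $\sqrt{-1}$. So they are
algebraic over $\C(s)$, and conics over them have points by Tsen's
theorem. Thus $T_u$ is a rational variety over $F$, and its nonempty open
subset $T_u\cap T^\circ$ has an $F$-point. By Prop.\ \ref{param} there is
a point $x\in Z^\circ(F)$ above it. It is forward by Lemma~\ref{forward}.
\end{proof}

\section{Deforming a zero along the base}\label{sec:def}

Choose a smooth projective real variety $\cX$ with a flat morphism
$\pi\colon\cX\to B$ whose generic fibre is~$X$.

\begin{prop}\label{section}
The map $\cX(\R)\to B(\R)$ has a $C^\infty$ section.
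\end{prop}

\begin{proof}
Spread out $\Gamma$, $M_0$, $V$ and the open immersion $Z^\sm\subset X$
over a dense open subset of~$B$. On the real fibres over this subset it
makes sense to speak of forward points of~$Z^\sm$. By the
Tarski--Seidenberg principle they form a semialgebraic subset
$\Omega\subset\cX(\R)$, and the fibre of $\Omega$ over a real closure $R$
of $k$ is the set of forward points in $Z^\sm(R)$.

By Hardt's triviality theorem (\cite{BCR} 9.3.2) there is a finite set
$\Theta\subset B(\R)$ with the following properties. It contains at least
two points of every circle, and $\pi$ is smooth over
$B(\R)\setminus\Theta$. Over each interval $I$ of $B(\R)\setminus\Theta$
there is a semialgebraic trivialization
\[
\bigl(\cX(\R)|_I,\ \Omega|_I\bigr)\>\cong\>I\times(Y,\ \Omega_0).
\]
Apply Prop.\ \ref{connected} at the ordering of $k$ that belongs to an
endpoint of $I$ and to the side on which $I$ lies. Semialgebraically
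connected components are compatible with extension of the real closed
field. So we see that $\Omega_0$ lies in a single connected component
$Y_0$ of~$Y$.

For $v\in\Theta$ take a point as in Prop.\ \ref{locforward}. Since $\pi$
is proper, it extends to a Nash section $\sigma_v$ of $\pi$ over a
neighborhood of~$v$. The point is forward for both orderings, and so
$\sigma_v(w)\in\Omega$ for all $w\ne v$ close to~$v$.

Thus, near both ends of each interval $I$, we have sections with values
in $I\times Y_0$. As $Y_0$ is path connected, they can be joined. This
gives a continuous section over $B(\R)$ which is $C^\infty$
near~$\Theta$. Elsewhere $\pi$ is a submersion, so the section can be
smoothed without changing it near~$\Theta$.
\end{proof}

The last step rests on the following theorem. It is the existence part of
the tight approximation property, which was introduced by Benoist and
Wittenberg \cite{BW}.

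\begin{thm}[Wu \cite{Wu}]\label{wu}
Let $B$ be a smooth projective connected real curve, let $\cX$ be a
smooth projective real variety, and let $\pi\colon\cX\to B$ be a flat
morphism whose generic fibre is geometrically rationally connected. If
$\cX(\R)\to B(\R)$ has a $C^\infty$ section, then $\pi$ has an algebraic
section.
\end{thm}

\begin{proof}[Proof of Theorem B]
The variety $X$ is geometrically rational by \ref{uniform}. By Prop.\
\ref{section} and Theorem \ref{wu} it has a $k$-point. The cone $Z$ has
positive dimension by Prop.\ \ref{param}, so there is a rational map from
the smooth variety $X$ to the projective variety $\mathbb P(Z)$. By the
Lang--Nishimura lemma, $\mathbb P(Z)$ has a $k$-point as well. This is a
nonzero vector $x\in V\subset K^5$ with $q(x)=0$. Since
$\qf{a_1,\dots,a_4}$ is positive, $x_0\ne0$, and so $\qf{a_1,\dots,a_4}$
represents~$1$.
\end{proof}

\section{Summary and complements}\label{sec:summ}

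\begin{lab}
By Prop.\ \ref{AfromB}, the proof of Theorem~A is complete too. Let us
record where the dimension five of $q$ was needed. It allowed us to keep
all fibres of rank $\ge3$ in \ref{lattice}. It made the exponent
$2h-\frac52h$ negative in Lemma \ref{count}. Finally it made $\cU$
ternary, so that the fibres of $T$ are products of conics and hence
connected. For a four-dimensional form these fibres would be finite.
Accordingly, Theorem~B fails for ternary forms, already for
$\qf{1,1,1}$ by \cite{CEP}.
\end{lab}

After clearing denominators and homogenizing, Theorem~A takes the form in
which Hilbert stated the case $r=1$.

\begin{cor}
Let $G$ be a symmetric $r\times r$ matrix of real ternary forms of the
same even degree which is psd at every point of~$\R^3$. Then there are a
nonzero form $h$ and an $(r+3)\times r$ matrix $U$ of forms with
$h^2G=U^tU$. For no $r\ge1$ can $r+3$ be replaced by $r+2$. \qed
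\end{cor}

The classical lower bound for the number of squares in Hilbert's 17th
problem in $n\ge2$ variables is $n+2$. It comes from polynomials that are
quadratic in all but two of the variables. For this class it is exact.

\begin{cor}
Let $n\ge2$, and let $f\in\R[x,y,z_1,\dots,z_{n-2}]$ be nonnegative and
of total degree $\le2$ in the~$z_i$. Then $f$ is a sum of $n+2$ squares
of rational functions, with denominators in $\R[x,y]$. Some such $f$ is
not a sum of $n+1$ squares of rational functions.
\end{cor}

\begin{proof}
Write $f=z^tGz$ with $z=(1,z_1,\dots,z_{n-2})^t$ and $G$ symmetric of
size $n-1$ over $\R[x,y]$. The matrix $G$ is psd at every point of
$\R^2$, hence at every ordering of $\R(x,y)$, and Theorem~A applies. For
the second assertion take $f=f_0(x,y)+\sum_iz_i^2$ with $f_0$ as in
\cite{CEP}, and use Cassels' theorem (\cite{Lam} chapter~IX).
\end{proof}

\begin{rem}\label{crude}
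For comparison, here is the simple bound that follows from \cite{Be}. Let
$\psi$ be positive of dimension $r\ge2$. As long as $r\ge3$, the form
$\psi\perp r\qf{-1}$ has signature zero and dimension $>4$, so $\psi$ and
$r\qf1$ have a common nonzero value. Splitting it off and repeating, we
get $\psi\cong\gamma\perp\chi$, where $\gamma$ is a subform of $r\qf1$
and $\chi$ is binary. By Hilbert's theorem $\chi$ is a subform of
$8\qf1$. This gives $g_K(r)\le r+8$.
\end{rem}

\begin{rem}
Let $K$ be a real function field of transcendence degree $n$ over~$\R$.
The argument in the proof of Prop.\ \ref{AfromB}, with $n$ local
parameters, shows $g_K(r)\ge r+2^n-1$ for $r\ge2^n-1$. We expect that
equality holds, and more precisely that every positive form of dimension
$2^n$ represents every sum of squares. This is Witt's theorem for $n=1$
and Theorem~B for $n=2$. We have not been able to prove it for $n\ge3$,
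since Sections \ref{sec:irr} and \ref{sec:zero} both use that $\Gamma$ is
a curve. Nor does our proof cover non-archimedean real closed ground
fields, because Theorem \ref{wu} is a statement about~$\R$.
\end{rem}

\end{document}
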